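\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ultrasound modulated electrical impedance tomography with unknown sound speed and unknown geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ultrasound modulated electrical impedance tomography relies on knowing the acoustic pressure inside the body, and hence the sound speed. We show that the electrical measurements themselves contain this information. In $n$ dimensions, the voltages on $n+2$ electrodes, modulated by unfocused waves from an arbitrarily small region, determine the sound speed, the conductivity, the acousto-electric coupling coefficient, the shape of the body, and the electrodes with their contact conductances. In the plane this holds for every non-trapping sound speed and any four electrodes on a simply connected body. For $n\geq3$ it holds under a convexity condition on the sound speed, for a generic contact conductance of one electrode. The coefficients are smooth, and the sound speed is constant near the boundary. For sources that surround the body we also prove H\"older stability estimates.
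\end{abstract}

\section{Introduction}

Electrical impedance tomography (EIT) seeks the conductivity of a body from currents and voltages on surface electrodes. It suffers from low resolution, and from a strong sensitivity to the shape of the body and the placement of the electrodes. Ultrasound modulated EIT, also called acousto-electric tomography, addresses the first problem. A pressure wave slightly changes the conductivity, and the resulting change of the voltages is the integral of the pressure against the electrical power density. If the pressure is known, then the power density can be recovered inside the body.

Harrach, Lee and Ullrich \cite{HLU} showed that ultrasound modulation can also address the second problem. They detect inclusions in a constant background without knowing the shape of the body or the electrode positions. Their test is exact for continuous boundary data and is proved in one direction for finitely many electrodes. It requires a perfectly focused wave, and they point out that such a focus cannot be produced and that its position will not be known exactly. The geometric uncertainty thus returns on the acoustic side: the pressure depends on the sound speed, which is one more unknown property of the body.

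In this work we show that neither the electrical geometry nor the interior sound speed has to be known. We use $n+2$ electrodes in the complete electrode model, that is, four in the plane and five in space. Ultrasound is emitted from an arbitrarily small region outside the body. It is not focused, and no acoustic signal is recorded. We prove that the electrode voltages, to first order in the acoustic amplitude, determine all of the following at once:
\begin{itemize}
\item the sound speed and the shape of the body (theorem~\ref{thm:speed});
\item the conductivity, the spatially varying coupling coefficient, and the position, shape and contact conductance of each electrode (theorem~\ref{thm:all}).
\end{itemize}
The result is global, and the conductivity is an arbitrary smooth positive function. If the sources surround the body, then the sound speed and, for $n\geq3$, the logarithmic gradients of the conductivity and of the coupling coefficient depend H\"older continuously on the data (theorem~\ref{thm:stab}). These estimates need no a priori bounds on the regularity of the boundary or on the electrodes.

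The main idea is to use one more current than there are space dimensions. By reciprocity, the data are observations of a matrix-valued wave whose initial value is a multiple of the Gram matrix of $n+1$ electric fields in $\R^n$. This initial value is unknown, but it is always singular, so it lies on the boundary of the convex cone of positive semidefinite matrices. Its Laplacian points into the interior of the cone. An error in the sound speed can only be hidden by changing the initial value, to leading order, in the direction of this Laplacian, and such a change would move it off the boundary. We make this precise with a Carleman estimate.

We now turn to earlier work. Ultrasound modulated EIT goes back to \cite{ZW,ABCTF}. The recovery of the conductivity from given power densities in a known domain is studied in \cite{CFGK,BBMT,MB}, and numerically for the complete electrode model in \cite{LKSK}. Kuchment and Kunyansky \cite{KK} replaced physical by synthetic focusing, which needs the sound speed. Our acoustic model is that of \cite{JKK,JK}. Jensen and Knudsen \cite{JK} asked how far the method can be trusted when the sound speed is uncertain, and proved that the reconstruction error tends to zero with the error in the speed. We are not aware of an earlier result that determines the sound speed from acousto-electric data. For EIT without modulation, an inaccurately known boundary is treated in \cite{KLO}. The recent preprint \cite{OAI} obtains a smooth metric, up to a change of variables, from infinitely many current patterns on one boundary patch.

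The acoustic part of our problem has the form of the joint recovery of speed and initial pressure in photoacoustic tomography. Stefanov and Uhlmann recovered the speed for a known initial pressure under a convexity condition \cite{SU}, and showed that the linearized joint problem is unstable in every Sobolev scale \cite{SUinst}. Joint uniqueness and stability results such as \cite{LU,KM,KU,Aco,Mor,MZ} place additional structural or a priori conditions on the speed, on the initial pressure, or on their relation, and \cite{KS} uses a continuum of sectional illuminations. In our problem the necessary structure is supplied by the measurement itself.

Several of our tools are borrowed. The use of Carleman estimates for coefficient problems is due to Bukhgeim and Klibanov \cite{BK}. We follow \cite{SU} in combining it with Tataru's unique continuation theorem \cite{Tat} along convex surfaces. Hyperbolic Carleman estimates with right-hand side in $H^{-1}$ appear in \cite{Ima,IY}. Our count of nodal domains in the plane is in the tradition of Alessandrini and Magnanini \cite{AM}, and our genericity argument is related to the combination of Runge approximation and dimension counting by Alberti and Capdeboscq \cite{AC}.

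Our model is idealized in the following respects. The coefficients are smooth, the sound speed equals that of the surrounding medium near the boundary of the body, and the wave acts only on the conductivity. The number of electrodes is finite, but all acoustic sources in the transducer region are used.

Section~\ref{sec:speed} describes the measurements and determines the sound speed and the shape of the body. Section~\ref{sec:cond} determines the remaining unknowns. Section~\ref{sec:stab} contains the stability estimates, and section~\ref{sec:concl} discusses what is left open.

\section{The sound speed and the shape of the body}\label{sec:speed}

\subsection{The setting}

Let $B\subset\R^n$, $n\geq2$, be a known open ball. A \emph{configuration} $\cC$ consists of
\begin{itemize}
\item a connected open set $\Omega$ with smooth boundary and $\overline\Omega\subset B$;
\item a positive sound speed $c\in C^\infty(\R^n)$ with $\supp(c-1)\subset\Omega$;
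\item a conductivity $\sigma$ and a coupling coefficient $\eta$, both positive functions in $C^\infty(\overline\Omega)$;
\item electrodes $E_0,\dots,E_{n+1}\subset\partial\Omega$, which are non-empty, connected and relatively open, with smooth boundaries and disjoint closures;
\item positive contact conductances $\zeta_l\in C^\infty(\overline{E_l})$.
\end{itemize}
Quantities that belong to a second configuration $\tilde\cC$ carry a tilde.

For $I\in\R^{n+1}$ we drive the current $I_l$ through $E_l$, $l\geq1$, and $I_0:=-\sum_{l\geq1}I_l$ through the grounded electrode $E_0$. In the complete electrode model \cite{SCI,HM}, the potential $u=u^I\in H^1(\Omega)$ and the voltages $V=V^I\in\R^{n+1}$ are the unique solution of
\begin{equation}\label{eq:cem}
\int_\Omega\sigma\nabla u\cdot\nabla v\dd x+\sum_{l=0}^{n+1}\int_{E_l}\zeta_l(u-V_l)(v-Y_l)\dd s=I\cdot Y
\end{equation}
for all $(v,Y)\in H^1(\Omega)\times\R^{n+1}$, where $V_0=Y_0=0$. That is, $\nabla\cdot\sigma\nabla u=0$ in $\Omega$, $\partial_\nu u=0$ between the electrodes, and
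\begin{equation}\label{eq:robin}
\sigma\partial_\nu u=\zeta_l(V_l-u)\ \text{ on }E_l,\qquad\int_{E_l}\sigma\partial_\nu u\dd s=I_l .
\end{equation}
The potential is smooth on $\overline\Omega$ away from the edges of the electrodes. We write $u^I=I\cdot U$ with $U=(u_1,\dots,u_{n+1})^T$, and denote by $DU$ the $(n+1)\times n$ Jacobian matrix. The \emph{resistance matrix} $R=R(\sigma)$ is defined by $V^I=RI$.

For $I\neq0$ the potential is not constant, so unique continuation gives the following.
\begin{enumerate}
\item[(U)] $\nabla u^I$ does not vanish to infinite order at any point of $\Omega$, nor identically on any open part of $\partial\Omega$. By \eqref{eq:robin}, $V^I_l-u^I\neq0$ on a dense subset of $E_l$.
\end{enumerate}

Ultrasound is emitted from a non-empty open set $\cT\subset\R^n\setminus\overline B$. A source $f\in C_c^\infty((0,T)\times\cT)$ generates the pressure $p$ with
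\[
Pp=f,\qquad p|_{t=0}=\partial_tp|_{t=0}=0,\qquad\text{where }P:=c^{-2}\partial_t^2-\Delta .
\]
A wave of small amplitude $a$ changes the conductivity to $\sigma(1+a\eta p)$. We measure $R$ and the first order change of the resistance matrix,
\begin{equation}\label{eq:data}
\cM_T(f):=-\frac{\mathrm d}{\mathrm da}\Big|_{a=0}R\big(\sigma(1+a\eta p(T,\cdot))\big)=\int_\Omega\eta\,p(T,\cdot)\,\sigma\,DU\,DU^T\dd x .
\end{equation}
The last identity follows by differentiating \eqref{eq:cem}. Since sources can be delayed, $\cM_T$ also contains the signals at all earlier times.

We make the following assumption on the true sound speed.
\begin{enumerate}
\item[(C)] There is $\psi\in C^\infty(\overline B)$ whose Hessian with respect to the metric $g=c^{-2}\mathrm dx^2$ is positive definite.
\end{enumerate}
This holds, for instance, if $\nabla\log c$ is small (take $\psi=|x|^2$), or if $g$ has no focal points \cite[Lemma~2.1]{PSUZ}. For $n=2$ it is equivalent to $g$ being non-trapping, see \cite{BGL} and \cite[Lemma~2.2]{PSUZ}.

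\subsection{Non-degeneracy results for $n+2$ electrodes}

At each $x\in\Omega$, some non-zero current produces a potential with a critical point at $x$. The second derivatives of this potential will be essential. Let $\kappa(x)\in\R^{n+1}$ be the vector of signed maximal minors of $DU(x)$. Then $DU^T\kappa=0$, and $\kappa\neq0$ exactly where $DU$ has rank $n$. The matrix $S:=\sum_i\kappa_i\nabla^2u_i$ is trace-free by the conductivity equation. With its eigenvalues $s_1,\dots,s_n$ we set
\[
\Theta:=\prod_{\emptyset\neq J\subsetneq\{1,\dots,n\}}\ \sum_{j\in J}s_j .
\]
This is symmetric in the $s_j$, so it is a polynomial in the first and second derivatives of $U$. For $n=3$ we have $\Theta=-(\det S)^2$. Consider the conditions
\begin{enumerate}
\item[(N1)] There are no $x\in\Omega$ and $I\neq0$ with $\nabla u^I(x)=0$ and $\nabla^2u^I(x)=0$.
\item[(N2)] $\Theta$ does not vanish to infinite order at any point of $\Omega$.
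\end{enumerate}
They allow the rank of $DU$ to drop at some points.

\begin{lemma}\label{lem:plane}
Let $n=2$ and let $\Omega$ be simply connected. Then {\rm(N1)} holds, and $DU$ has rank two everywhere in $\Omega$.
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $n\geq3$. Fix arbitrary $\Omega$, $\sigma$, $E_0,\dots,E_{n+1}$ and $\zeta_1,\dots,\zeta_{n+1}$. Then {\rm(N1)} and {\rm(N2)} hold for all $\zeta_0$ in a dense $G_\delta$ subset of the positive functions in $C^\infty(\overline{E_0})$.
\end{lemma}

Both lemmas are proved at the end of this section.

\subsection{Determining the sound speed and the shape}

We define the matrix of weighted power densities by
\begin{equation}\label{eq:F}
F:=\beta\,DU\,DU^T\ \text{ in }\Omega,\qquad\beta:=c^2\eta\sigma,
\end{equation}
and extend it by zero to an integrable function on $\R^n$.

\begin{thm}\label{thm:speed}
Let $\cC$ satisfy {\rm(C)} and {\rm(N1)}. There is $T>0$, depending only on $c$, $B$ and $\cT$, such that for every configuration $\tilde\cC$,
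\[
\tilde\cM_T=\cM_T\qquad\text{implies}\qquad\tilde c=c,\quad\tilde F=F,\quad\tilde\Omega=\Omega .
\]
\end{thm}

The configuration $\tilde\cC$ need not satisfy (C) or (N1), and it need not be close to $\cC$.

\subsection{Proof of theorem \ref{thm:speed}}

Let $W$ be the matrix-valued solution of
\[
PW=0\ \text{ in }\R\times\R^n,\qquad W|_{t=0}=F,\qquad\partial_tW|_{t=0}=0 .
\]
It is even and continuous in $t$, with values in a Sobolev space of negative order. By the finite speed of propagation it is smooth near $\{0\}\times\Omega$. Its convolutions in time with test functions are smooth everywhere, because $(c^2\Delta)^jW=\partial_t^{2j}W$.

For smooth $F$, the time derivative of $\int c^{-2}\big(\partial_tp(t)\,W(T-t)+p(t)\,(\partial_tW)(T-t)\big)\dd x$ is $\int f(t)W(T-t)\dd x$. We integrate over $(0,T)$, note that $\partial_tp$ is the pressure generated by $\partial_tf$, and approximate $F$ in $L^1$. This gives the reciprocity relation
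\begin{equation}\label{eq:recip}
\cM_T(\partial_tf)=\int_0^T\langle W(T-t),f(t)\rangle\dd t .
\end{equation}
For two configurations we set $w:=W-\tilde W$ and $q:=\tilde c^{-2}-c^{-2}$. Then
\begin{equation}\label{eq:w}
Pw=q\,\partial_t^2\tilde W .
\end{equation}

The Bukhgeim--Klibanov method would require $w|_{t=0}=0$, which we do not know. The next lemma is the substitute. Matrices carry the Frobenius norm and the inner product $A:A'=\tr(A^TA')$.

\begin{lemma}\label{lem:cone}
Let $\cC$ satisfy {\rm(N1)} and let $x_0\in\Omega$. There are $\gamma_0,C_0>0$ with the following property. Let $A,\tilde A$ be singular positive semidefinite matrices within distance $\gamma_0$ of $F(x_0)$, and let $G$ be a symmetric matrix within distance $\gamma_0$ of $\Delta F(x_0)$. Then $|G|\geq1/C_0$, and
\[
|A-\tilde A|\leq C_0\,|A-\tilde A-zG|\qquad\text{for all }z\in\R .
\]
\end{lemma}

\begin{proof}
For a constant vector $k$ we have $k^TFk=\beta|\nabla u^k|^2$. If $k\neq0$ lies in the kernel of $F(x_0)$, then $\nabla u^k(x_0)=0$, and hence
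\[
k^T\Delta F(x_0)k=2\beta(x_0)|\nabla^2u^k(x_0)|^2>0 .
\]
By compactness of the unit sphere there are $\gamma_0,a>0$ such that $k^TGk\geq a$ for all $A,\tilde A,G$ as in the statement and all unit vectors $k\in\ker A\cup\ker\tilde A$. In particular $|G|\geq a$.

Put $y:=A-\tilde A-zG$ and choose unit vectors $k\in\ker A$ and $\tilde k\in\ker\tilde A$. Then
\[
k^T(y+zG)k=-k^T\tilde Ak\leq0,\qquad\tilde k^T(y+zG)\tilde k=\tilde k^TA\tilde k\geq0 .
\]
The first inequality gives $z\leq|y|/a$, and the second gives $z\geq-|y|/a$. Therefore $|A-\tilde A|\leq(1+|G|/a)|y|$.
\end{proof}

Next we introduce the Carleman weight. Let $x_0\in\R^n$, and let $\psi$ be a smooth function near $x_0$ with $\mathrm d\psi(x_0)\neq0$ and positive definite $g$-Hessian. Put
\[
\Psi(t,x):=\psi(x)-\psi(x_0)-\epsilon\,(t^2+|x-x_0|^2),\qquad\varphi:=e^{\lambda\Psi}-1 .
\]
The surface $\{\Psi=0\}$ is non-characteristic at $(0,x_0)$. For small $\epsilon>0$, the second derivative of $\Psi$ at this point is positive along every null bicharacteristic of $P$. The surface is therefore strongly pseudoconvex. For large $\lambda$, H\"ormander's estimate
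\begin{equation}\label{eq:carl}
\tau\|e^{\tau\varphi}\nabla_{t,x}v\|^2+\tau^3\|e^{\tau\varphi}v\|^2\leq C\|e^{\tau\varphi}Pv\|^2
\end{equation}
holds for all large $\tau$ and all $v\in H^2$ with compact support in a fixed neighborhood $Q$ of $(0,x_0)$, see \cite[Chapter~28]{Hor} or \cite[Section~2]{SU}. Norms without index are taken in $L^2(\R^{1+n})$.

For small $r>0$ we write $B_r:=\{|x-x_0|<r\}$, $Q_r:=(-r,r)\times B_r\Subset Q$, and
\[
D_r:=\{x\in\overline{B_r}:\ \psi(x)\geq\psi(x_0)+\epsilon r^2/8\} .
\]
We fix a cut-off function $\chi(t,x)=\chi_0(t)\chi_1(x)$ in $C_c^\infty(Q_r)$, with $0\leq\chi_0,\chi_1\leq1$, that equals one on $Q_{r/2}$. On $\supp\nabla_{t,x}\chi$ we have $t^2+|x-x_0|^2\geq r^2/4$. Hence there are $d>0$ and $0<r'<r/2$, depending on $r$, such that
\begin{equation}\label{eq:geom}
\varphi\leq-d\ \text{ on }\supp\nabla_{t,x}\chi\setminus(\R\times D_r),\qquad\varphi\geq-d/2\ \text{ on }Q_{r'} .
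\end{equation}

We need the following known variant of \eqref{eq:carl}, cf.\ \cite{Ima}, and include its short derivation.

\begin{lemma}\label{lem:carl}
Let $v\in C_c^2(Q_r)$ and $Pv=f_0+\sum_{j=1}^n\partial_jf_j$, where the $f_j\in L^2$ are supported in $Q_r$. Then, for large $\tau$,
\[
\tau\|e^{\tau\varphi}v\|^2\leq C\sum_{j=0}^n\|e^{\tau\varphi}f_j\|^2 .
\]
\end{lemma}

\begin{proof}
Extend $\varphi$ from $Q$ to a smooth function with compact support. Let $P_\tau:=e^{\tau\varphi}Pe^{-\tau\varphi}$ and $\Lambda:=(\tau^2-\Delta_{t,x})^{1/2}$. Then \eqref{eq:carl} gives $\tau^{1/2}\|\Lambda h\|\leq C\|P_\tau h\|$ for $h\in H^2$ with compact support in $Q$. We take $h=\rho\Lambda^{-1}y$, where $y=e^{\tau\varphi}v$ and $\rho\in C_c^\infty(Q)$ equals one on $Q_r$. Then
\[
\Lambda h=y+[\Lambda,\rho]\Lambda^{-1}y,\qquad P_\tau h=\rho\Lambda^{-1}P_\tau y+[P_\tau,\rho\Lambda^{-1}]y .
\]
In the pseudodifferential calculus with large parameter $\tau$, the two error terms have orders $-1$ and $0$. Their norms are thus at most $C\tau^{-1}\|y\|$ and $C\|y\|$, and for large $\tau$ we obtain $\tau^{1/2}\|y\|\leq C\|\Lambda^{-1}P_\tau y\|$. The assertion follows from $P_\tau y=e^{\tau\varphi}f_0+\sum_j(\partial_j-\tau\partial_j\varphi)(e^{\tau\varphi}f_j)$.
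\end{proof}

The following estimate continues the speed and the initial value together across a convex surface.

\begin{lemma}\label{lem:local}
Let $\cC$ satisfy {\rm(N1)}, let $x_0\in\Omega$, and let $\psi$ be as above. There are $\gamma,r_0>0$ such that for all $0<r\leq r_0$ and $M>0$ there are $C,\theta>0$ with the following property. If $\tilde\cC$ is a configuration with $\overline{B_r}\subset\tilde\Omega$ and
\[
\|F-\tilde F\|_{C^2(B_r)}\leq\gamma,\qquad\|\tilde W\|_{C^7(\overline{Q_r})}+\|\log\tilde c\|_{L^\infty(B_r)}\leq M,
\]
then
\[
\|q\|_{L^\infty(B_{r'})}\leq C\mu^\theta,\qquad\text{where }\mu:=\max_{|\alpha|\leq4}\ \sup_{(-r,r)\times D_r}|\partial_{t,x}^\alpha w| .
\]
\end{lemma}

\begin{proof}
Take $\gamma$ and $r_0$ so small that $W$ is smooth on $\overline{Q_{r_0}}$ and that lemma~\ref{lem:cone} applies to $F(x)$, $\tilde F(x)$ and $\Delta\tilde F(x)$ for all $x\in B_r$. We write
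\[
Z:=\partial_t^2\tilde W,\qquad G:=Z|_{t=0}=\tilde c^2\Delta\tilde F,\qquad w_0:=w|_{t=0}=F-\tilde F,\qquad w_1:=\partial_t^2w|_{t=0} .
\]
By lemma~\ref{lem:cone}, $L:=G/|G|^2$ is bounded in $C^5$. Define
\[
z(x):=L(x):w_0(x),\qquad v(t,x):=w(t,x)-z(x)Z(t,x),
\]
and $Y(x):=|v(0,x)|+|\partial_t^2v(0,x)|$. We have $v|_{t=0}=w_0-zG$ and $\partial_t^2v|_{t=0}=w_1-z\,\partial_t^2Z|_{t=0}$. Thus lemma~\ref{lem:cone} gives the pointwise bound
\begin{equation}\label{eq:point}
|w_0|+|w_1|\leq CY\quad\text{in }B_r .
\end{equation}

The subtraction of $zZ$ removes $q$ from the wave equation. Indeed, \eqref{eq:w} at $t=0$ yields
\begin{equation}\label{eq:q}
q=L:(c^{-2}w_1-\Delta w_0).
\end{equation}
The second derivatives of $w_0$ therefore cancel in
\[
q+\Delta z=c^{-2}L:w_1+2\sum_j\partial_jL:\partial_jw_0+\Delta L:w_0 .
\]
Moreover,
\[
Pv=(q+\Delta z)Z+2\nabla z\cdot\nabla Z-z\,PZ .
\]
The right-hand side is linear in $w_0$, $\nabla w_0$ and $w_1$. Writing the terms with $\nabla w_0$ in divergence form and using \eqref{eq:point}, we obtain
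\[
Pv=f_0+\sum_{j=1}^n\partial_jf_j,\qquad|\partial_t^if_j(t,x)|\leq CY(x)\quad\text{for }0\leq i\leq3,\ 0\leq j\leq n .
\]

We apply lemma~\ref{lem:carl} to $\chi\partial_t^iv$ for $i=0,\dots,3$. The terms that contain a derivative of $\chi$ are bounded by $C$ everywhere, and by $C\mu$ for $x\in D_r$. By \eqref{eq:geom} their weighted squared norms are at most $C\mathcal E$, where $\mathcal E:=e^{-2\tau d}+e^{C\tau}\mu^2$. Put
\[
J:=\int e^{2\tau\varphi(0,x)}\chi_1^2Y^2\dd x .
\]
Since $\varphi(t,x)\leq\varphi(0,x)-t^2/C$ on $Q_r$, integration in $t$ gives $\|e^{\tau\varphi}\chi Y\|^2\leq C\tau^{-1/2}J$. Hence
\begin{equation}\label{eq:J1}
\tau\sum_{i=0}^3\|e^{\tau\varphi}\chi\partial_t^iv\|^2\leq C\tau^{-1/2}J+C\mathcal E .
\end{equation}
On the other hand, integrating $\partial_t|e^{\tau\varphi}\chi\partial_t^iv|^2$ over $(0,r)\times B_r$ for $i=0$ and $i=2$ shows that
\begin{equation}\label{eq:J2}
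J\leq C\tau\sum_{i=0}^3\|e^{\tau\varphi}\chi\partial_t^iv\|^2+C\mathcal E .
\end{equation}
For large $\tau$, \eqref{eq:J1} and \eqref{eq:J2} imply $J\leq C\mathcal E$. By \eqref{eq:geom} and \eqref{eq:point},
\[
\|w_0\|_{L^2(B_{r'})}+\|w_1\|_{L^2(B_{r'})}\leq C\big(e^{-\tau d/2}+e^{C\tau}\mu\big).
\]
Optimizing in $\tau$ bounds the left-hand side by a positive power of $\mu$. By interpolation with the $C^7$ bound on $w$, the same holds for $\|w_0\|_{C^2(B_{r'})}$ and $\|w_1\|_{C^0(B_{r'})}$. The assertion follows from \eqref{eq:q}.
\end{proof}

\paragraph{Proof of theorem~\ref{thm:speed}.}
We use Tataru's theorem \cite{Tat} in the following form, cf.\ \cite[Proposition~2.1]{SU}. Let a smooth function solve $Pv=0$ in $\R\times N$, where the open set $N$ contains a curve of $g$-length $\ell$ from $x$ to $y$. If $v$ vanishes near $(-T,T)\times\{x\}$, then it vanishes near $(-T+\ell,T-\ell)\times\{y\}$. We apply this to mollifications of $w$ in time.

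By (C), $\psi$ is uniformly convex along unit speed geodesics, so all geodesics in $\overline B$ have length at most some $\ell_1$. Each point of $\partial B$ can be joined to $\cT$ within $\R^n\setminus B$ by a curve of length at most some $\ell_2$. Let $T>\ell_1+\ell_2+1$ and $\tilde\cM_T=\cM_T$. By \eqref{eq:recip}, $w=0$ on $(-T,T)\times\cT$.

Suppose that $q\not\equiv0$. Let $x_0$ maximize $\psi$ on $\supp q\subset\Omega\cup\tilde\Omega$, and put
\[
B_+:=\{x\in B:\ \psi(x)>\psi(x_0)\} .
\]
We have $\mathrm d\psi(x_0)\neq0$. Otherwise $x_0$ would be a strict local minimum of $\psi$, and thus an isolated point of the support of a continuous function. From each $x\in B_+$ there is a geodesic to $\partial B$ along which $\psi$ increases. It avoids $\supp q$, so \eqref{eq:w} and Tataru's theorem give
\begin{equation}\label{eq:plus}
w=0\quad\text{on }(-1,1)\times B_+ .
\end{equation}

We claim that $x_0\in\Omega\cap\tilde\Omega$. Assume that $x_0\in\Omega\setminus\tilde\Omega$. Then $W$ is smooth near $(0,x_0)$. By strict convexity, each $g$-geodesic through $x_0$ immediately enters $B_+$ in at least one of its two directions. As $c=\tilde c$ on $B_+$, this half is also a $\tilde g$-geodesic. Hence every null bicharacteristic of $\tilde P$ over $(0,x_0)$ passes through points near which $\tilde W=W$ is smooth. By propagation of singularities \cite[Theorem~26.1.1]{Hor}, $\tilde W$ is smooth near $(0,x_0)$, and so $\tilde F$ is smooth near $x_0$. Since $\tilde F$ vanishes outside $\tilde\Omega$, it vanishes to infinite order at $x_0$. By \eqref{eq:plus} so does $F$, which contradicts (U). The case $x_0\in\tilde\Omega\setminus\Omega$ is excluded by the same geodesics, with the roles of $W$ and $\tilde W$ exchanged.

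Thus both waves are smooth near $(0,x_0)$, and $F-\tilde F$ vanishes to infinite order at $x_0$. Lemma~\ref{lem:local} applies for small $r$, and $\mu=0$ by \eqref{eq:plus}. So $q=0$ near $x_0$, a contradiction.

We have shown that $\tilde c=c$. Now $Pw=0$ everywhere, and Tataru's theorem gives $w=0$ on $(-1,1)\times B$. Hence $\tilde F=F$. Finally $\supp F=\overline\Omega$ by (U), and likewise for $\tilde F$, so that $\tilde\Omega=\Omega$.\hfill$\Box$

\subsection{Proof of lemma \ref{lem:plane} and lemma \ref{lem:generic}}

\paragraph{Proof of lemma~\ref{lem:plane}.}
Let $I\neq0$ and $x_0\in\Omega$, and let $u^I-u^I(x_0)$ vanish at $x_0$ of exact order $m$. We show that at least $2m$ electrodes satisfy $V_l^I\neq u^I(x_0)$.

Subtract $u^I(x_0)$ from the potential and from all voltages, and call the results $u$ and $V_l$. The function $u$ is continuous on $\overline\Omega$, since its Neumann data are in $L^2$. Let $\omega$ be a component of $\{x\in\Omega:u(x)>0\}$. The function $v=u1_\omega$ belongs to $H^1(\Omega)\cap C(\overline\Omega)$, and \eqref{eq:cem} with $Y=0$ gives
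\[
0<\int_\omega\sigma|\nabla u|^2\dd x=\sum_l\int_{E_l}\zeta_l(V_l-u)v\dd s .
\]
Hence there are $l$ and $y\in E_l$ such that $V_l>u(y)>0$ and $\omega$ contains all points of $\Omega$ near $y$. We then call $\omega$ \emph{attached} to $E_l$. In the same way, each component of $\{u<0\}$ is attached to an electrode with $V_l<0$.

The leading Taylor term of $u$ at $x_0$ is a harmonic polynomial of degree $m$. So there are $2m$ short segments issuing from $x_0$ on which $u$ is alternately positive and negative. Suppose that two positive segments lie in components, equal or not, that are attached to the same $E_l$. Then their initial pieces can be completed to a Jordan curve in $\{x_0\}\cup\{x\in\Omega:u(x)>0\}\cup E_l$. Since $\Omega$ is simply connected, the interior of this curve lies in $\Omega$. It contains the initial piece of a negative segment, and thus a whole component of $\{u<0\}$. This component can only be attached to $E_l$, which contradicts $V_l>0$. Hence at least $m$ electrodes have $V_l>0$, and likewise at least $m$ have $V_l<0$.

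There are four electrodes, so $m\leq2$, which is (N1). If $\rank DU(x_0)\leq1$, then the currents with $\nabla u^I(x_0)=0$ form a space of dimension at least two. It contains some $I\neq0$ with $u^I(x_0)=0=V_0^I$. For this current $m\geq2$, but at most three voltages differ from $u^I(x_0)$. This is impossible.\hfill$\Box$

\paragraph{Proof of lemma~\ref{lem:generic}.}
The form in \eqref{eq:cem} is coercive and affine in $\zeta_0$. By interior regularity, $U$ therefore depends real analytically on $\zeta_0$, with values in $C^j(K)$ for every $j$ and every compact $K\subset\Omega$. The validity of (N1) or (N2) at all points of $K$ is an open condition on $\zeta_0$. By Baire's theorem it suffices to prove that each of these conditions is dense.

\emph{Step 1: a submersion.} Let $\Phi(x,I,\zeta_0)$ be the pair consisting of $\nabla u^I(x)$ and the trace-free part of $\nabla^2u^I(x)$. We claim that $\partial_{\zeta_0}\Phi$ is surjective whenever $I\neq0$.

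Otherwise there is a non-zero functional $\ell(v)=a\cdot\nabla v(x)+A:\nabla^2v(x)$, with $A$ symmetric and trace-free, that annihilates the derivative $u'$ of $u^I$ in every direction $h\in C_c^\infty(E_0)$. This derivative solves \eqref{eq:cem} with right-hand side $-\int_{E_0}hu^Iv\dd s$. Let $\Gamma$ be obtained by applying $\ell$ to one variable of the symmetric Green function of \eqref{eq:cem}. Then
\[
-\nabla\cdot\sigma\nabla\Gamma=\ell\ \text{ in }\Omega,\qquad\sigma\partial_\nu\Gamma=-\zeta_0\Gamma\ \text{ on }E_0,\qquad0=\ell(u')=-\int_{E_0}hu^I\Gamma\dd s .
\]
By (U), $\Gamma$ vanishes on $E_0$, and then so does $\partial_\nu\Gamma$. By unique continuation, $\Gamma$ is supported in $\{x\}$. Since $\ell$ has order at most two, $\Gamma$ is a multiple of $\delta_x$. Thus $\ell(v)$ is a multiple of $\nabla\cdot\sigma\nabla v(x)$. As $A$ is trace-free, $\ell=0$, a contradiction.

\emph{Step 2: condition} (N1). Fix $\zeta_0$. By step 1 and compactness, there is a finite-dimensional space $\cH\subset C_c^\infty(E_0)$ such that $(x,I,h)\mapsto\Phi(x,I,\zeta_0+h)$ is a submersion for $x$ near $K$, $|I|=1$ and small $h\in\cH$. Its zero set is a manifold of dimension
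\[
\dim\cH+2n-\Big(n+\frac{n(n+1)}2-1\Big),
\]
which is less than $\dim\cH$ because $n\geq3$. The projection of the zero set to $\cH$ has measure zero. Hence (N1) holds on $K$ for almost all small $h$.

\emph{Step 3: for each $x\in\Omega$ there is $\zeta_0$ with $\Theta(x)\neq0$.} Choose $\zeta_0$ so that the rank of $DU(x)$ is maximal, and choose $I\neq0$ with $\nabla u^I(x)=0$. Suppose that the rank is less than $n$. By step 1 there is a direction $h$ in which the derivative of $\nabla u^I(x)$ lies outside the span of the $\nabla u_i(x)$. Then the rank is larger at $\zeta_0+th$ for small $t\neq0$, which is impossible. So the rank is $n$.

By step 1 again, a small change of $\zeta_0$ keeps $\nabla u^I(x)=0$ and turns $\nabla^2u^I(x)$ into any nearby trace-free symmetric matrix. The matrix $S(x)$ is a non-zero multiple of this Hessian. The polynomial in $S$ that defines $\Theta$ is homogeneous and does not vanish at $\mathrm{diag}(1,\dots,1,1-n)$. It is therefore non-zero on a dense set of trace-free matrices, and the claim follows.

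\emph{Step 4: condition} (N2). Fix $\zeta_0$. By step 3 and compactness, there is a finite-dimensional affine space through $\zeta_0$ whose positive elements form an open convex set $\cH$ with $\Theta(x,\cdot)\not\equiv0$ on $\cH$ for each $x\in K$. By analyticity, $\Theta(x,\cdot)$ has no zero of infinite order.

Suppose that $\Theta(\cdot,h)$ vanishes to infinite order at some $x\in K$. Among the derivatives $\partial_h^{\alpha'}\partial_x^\alpha\Theta$ that are non-zero at $(x,h)$, choose one with $|\alpha'|$ minimal. Then $|\alpha'|\geq1$. Removing one $h$-derivative gives a function $\Xi$ with
\[
\Xi=0,\qquad\nabla_x\Xi=0,\qquad\nabla_h\Xi\neq0\qquad\text{at }(x,h).
\]
Thus $h$ is a critical value of the projection of the hypersurface $\{\Xi=0,\ \nabla_h\Xi\neq0\}\subset\Omega\times\cH$ to $\cH$. There are only countably many such functions $\Xi$. By Sard's theorem, (N2) holds on $K$ for almost every $h\in\cH$.\hfill$\Box$

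\section{The conductivity and the electrodes}\label{sec:cond}

\subsection{A pointwise result for weighted power densities}

Theorem~\ref{thm:speed} provides $F$. The results in \cite{CFGK,BBMT,MB} do not yet give $\sigma$, since $F$ contains the unknown factor $\eta$ and the boundary values of the potentials are unknown. For $n\geq3$, the additional current again helps, and makes the recovery a pointwise matter.

\begin{lemma}\label{lem:jet}
Let $n\geq3$. Let $U,\tilde U$ be smooth $\R^{n+1}$-valued functions and $\beta,\tilde\beta$ smooth positive functions near $x\in\R^n$. Let $b,\tilde b\in\R^n$ satisfy
\[
\Delta U+DU\,b=0,\qquad\Delta\tilde U+D\tilde U\,\tilde b=0\qquad\text{at }x .
\]
Assume that $\Theta(x)\neq0$, and that $F=\beta DUDU^T$ and $\tilde F=\tilde\beta D\tilde UD\tilde U^T$ have the same derivatives of order at most two at $x$. Then, at $x$,
\[
\tilde b=b,\qquad\nabla\log\tilde\beta=\nabla\log\beta,\qquad\tilde\beta^{1/2}D\tilde U=\pm\beta^{1/2}DU .
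\]
\end{lemma}

We will apply this with $b=\nabla\log\sigma(x)$. The proof is given at the end of this section.

\subsection{Determining the whole configuration}

Our main result is the following.

\begin{thm}\label{thm:all}
Let $\cC$ be a configuration that satisfies one of the following assumptions.
\begin{enumerate}[(a)]
\item $n=2$, $\Omega$ is simply connected, and $c$ is non-trapping.
\item $n\geq3$, and {\rm(C)}, {\rm(N1)} and {\rm(N2)} hold.
\end{enumerate}
Let $\cT\subset\R^n\setminus\overline B$ be any non-empty open set. There is $T>0$, depending only on $c$, $B$ and $\cT$, such that for every configuration $\tilde\cC$,
\[
\tilde\cM_T=\cM_T\ \text{ and }\ \tilde R=R\qquad\text{if and only if}\qquad\tilde\cC=\cC .
\]
\end{thm}

By lemma~\ref{lem:generic}, the conditions (N1) and (N2) in (b) hold for every body, every conductivity and every placement of the electrodes, provided that $\zeta_0$ is generic.

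\begin{remark}
The matrix $R$ only fixes a scale. The proof shows that $\cM_T$ alone determines $\cC$ up to the multiplication of $\sigma$, $\eta$ and all $\zeta_l$ by one positive constant. This operation does not change $\cM_T$.
\end{remark}

\subsection{Proof of lemma \ref{lem:jet} and theorem \ref{thm:all}}

On a set where $DU$ has rank $n$, let $k$ be a local smooth unit vector field that spans $\ker F$, and put
\[
X:=\beta^{1/2}DU,\qquad H:=\beta^{1/2}\sum_ik_i\nabla^2u_i .
\]
The symmetric matrix $H$ is a non-zero multiple of $S$. Up to a factor it is the second fundamental form of the hypersurface parametrized by $U$. Differentiating $DU^Tk=0$ and using $F=XX^T$, we obtain
\begin{equation}\label{eq:gauss}
H=-X^TDk,\qquad H^2=Dk^T\,F\,Dk,\qquad XH=-F\,Dk .
\end{equation}

\paragraph{Proof of lemma~\ref{lem:jet}.}
Both $F$ and $\tilde F$ have rank $n$ near $x$. Choose $\tilde k(x)=k(x)$. The unit eigenvector for a simple eigenvalue is locally a smooth function of the matrix, so $k$ and $\tilde k$ agree to second order at $x$. By \eqref{eq:gauss}, $H^2$ and $\tilde H^2$ agree to first order at $x$, and so do $XH$ and $\tilde X\tilde H$.

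At $x$, both $H$ and $\tilde H$ are trace-free. Since $\Theta(x)\neq0$ and $n\geq3$, the eigenvalues of $H(x)$ satisfy
\begin{equation}\label{eq:eig}
h_i+h_j\neq0\qquad\text{for all }i,j .
\end{equation}
Thus $H(x)$ is a polynomial in $H(x)^2=\tilde H(x)^2$ and commutes with $\tilde H(x)$. In a common eigenbasis, $\tilde H(x)$ has the eigenvalues $\pm h_j$. Comparing traces, we see that the $h_j$ with a minus sign sum to zero. As $\Theta(x)\neq0$, all signs are equal. After replacing $\tilde U$ by $-\tilde U$ if necessary, we have $\tilde H(x)=H(x)$.

Each first derivative $A$ of $H-\tilde H$ at $x$ now satisfies $HA+AH=0$, and \eqref{eq:eig} gives $A=0$. Since $H(x)$ is invertible, $X$ and $\tilde X$ agree to first order at $x$. With $\alpha:=\frac12\nabla\log\beta$, the rows $X_i=\beta^{1/2}\nabla u_i$ satisfy
\[
\mathrm dX_i=\alpha\wedge X_i,\qquad\nabla\cdot X_i=(\alpha-b)\cdot X_i\qquad\text{at }x,
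\]
where vectors are identified with one-forms. The rows span $\R^n$. The first identity therefore gives $\tilde\alpha=\alpha$, and the second then gives $\tilde b=b$.\hfill$\Box$

\paragraph{Proof of theorem~\ref{thm:all}.}
In case (a), (C) holds because $c$ is non-trapping, and (N1) holds by lemma~\ref{lem:plane}. In both cases, theorem~\ref{thm:speed} gives $\tilde c=c$, $\tilde\Omega=\Omega$ and $\tilde F=F$. We first show that there are constants $t>0$ and $\lambda\neq0$ with
\begin{equation}\label{eq:prop}
\tilde\sigma=t\sigma,\qquad D\tilde U=\lambda DU\qquad\text{in }\Omega .
\end{equation}

\emph{Proof of \eqref{eq:prop} in case} (b). By (N2), lemma~\ref{lem:jet} applies on a dense open set. Hence $\tilde\sigma/\sigma$ and $\tilde\beta/\beta$ are constant. On a ball where $\Theta\neq0$, the sign in lemma~\ref{lem:jet} is constant by continuity, so $D\tilde U=\lambda DU$ there. Since $U$ and $\tilde U$ solve the same equation, this extends to $\Omega$.

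\emph{Proof of \eqref{eq:prop} in case} (a). By lemma~\ref{lem:plane}, $F$ has rank two in $\Omega$. Thus $\tilde X=XO$ with a smooth orthogonal matrix field $O$, and $\tilde H=O^TH$ by \eqref{eq:gauss}. Both matrices are symmetric and trace-free, and $H\neq0$ by (N1). Hence $\det H<0$ and $\det\tilde H\leq0$, so $O$ is a rotation.

With $\partial=\frac12(\partial_1-\mathrm i\partial_2)$ and $\xi^I:=\sigma^{1/2}\partial u^I$, it follows that
\[
\tilde\xi^I=\phi\,\xi^I\quad\text{for all }I,\qquad|\phi|^2=\eta/\tilde\eta,
\]
for a smooth complex function $\phi$. This function is real exactly where $O=\pm\mathrm{Id}$. The conductivity equation reads $\bar\partial\xi^I=-\frac12(\partial\log\sigma)\overline{\xi^I}$. Comparing the two equations gives
\[
2(\bar\partial\phi)\,\xi^I=\big(\phi\,\partial\log\sigma-\bar\phi\,\partial\log\tilde\sigma\big)\overline{\xi^I} .
\]
At each point, $\xi^I$ takes all complex values as $I$ varies. Therefore
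\begin{equation}\label{eq:hol}
\bar\partial\phi=0,\qquad\phi\,\partial\log\sigma=\bar\phi\,\partial\log\tilde\sigma .
\end{equation}
The harmonic function $\log|\phi|$ is smooth on $\overline\Omega$. So is its harmonic conjugate, and hence so are $\phi$ and $O$.

We show that $O\nu=\pm\nu$ on a dense subset of $\partial\Omega$. Every boundary arc contains an open subarc $J$ on which $\rank F$ is constant and which contains no endpoint of an electrode of either configuration. By (U) the rank on $J$ is one or two.

Let the rank be one, and suppose that $J\subset E_l$. Define the vector field $Y$ on $J$ by $I\cdot Y=V_l^I-u^I$. By (U) it is non-zero on a subarc, and it is parallel to $\partial_\nu U$ by \eqref{eq:robin}. Since the rank is one, the tangential derivative of $Y$ is parallel to $Y$. So $Y$ stays on a fixed line through the origin on this subarc, and a current $I\neq0$ orthogonal to the line contradicts (U). The same argument applies to $\tilde\cC$. Hence $J$ is insulated in both configurations. Then $X\nu=0=XO\nu$, and $O\nu=\pm\nu$ follows.

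Let the rank be two. Then $J$ lies in an electrode of each configuration. For $y\in J$, the potential for the current $I=k(y)$ has a critical point at $y$, so $u^I(y)=V^I_l$ by \eqref{eq:robin}. Differentiating \eqref{eq:robin} along $J$ shows that the mixed normal-tangential entry of $\nabla^2u^I(y)$ vanishes. Thus $\nu$ is an eigenvector of $H(y)$, and in the same way of $\tilde H(y)=O^TH(y)$. If $H(y)\neq0$, then $H(y)$ is invertible and $O\nu=\pm\nu$. Finally, $H$ cannot vanish on a subarc. Otherwise $X^TDk=0$ and $k^TDk=0$ there, so $k$ would be constant on it, contrary to (U).

Hence $\phi$ is holomorphic in $\Omega$ and real on $\partial\Omega$. It is a real constant, and \eqref{eq:hol} gives \eqref{eq:prop}.

\emph{The remaining unknowns.} By \eqref{eq:prop}, $\tilde\sigma\partial_\nu\tilde u^I=t\lambda\,\sigma\partial_\nu u^I$. For $I\neq0$, the support of $\sigma\partial_\nu u^I$ is $\bigcup_l\overline{E_l}$ by (U). Comparing connected components, we find a permutation $\pi$ with $\tilde E_l=E_{\pi(l)}$. By \eqref{eq:robin}, $I_l=t\lambda I_{\pi(l)}$ for all $I$. The linear forms $I_0,\dots,I_{n+1}$ are pairwise independent, so $\pi$ is the identity and $t\lambda=1$.

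Write $\tilde u^I=\lambda u^I+e(I)$ with a linear form $e$. The two boundary conditions on $E_l$ give
\[
(\zeta_l-\lambda\tilde\zeta_l)(V_l^I-u^I)=\tilde\zeta_l\,\big(\tilde V_l^I-\lambda V_l^I-e(I)\big).
\]
The last bracket is a linear form in $I$. Taking $I\neq0$ in its kernel and using (U), we get $\zeta_l=\lambda\tilde\zeta_l$. Then the bracket vanishes for all $I$. For $l=0$ this says $e=0$, and for $l\geq1$ it says $\tilde R=\lambda R$. Since $\tilde R=R\neq0$, we obtain $\lambda=t=1$. Finally, $\tilde F=F$ gives $\tilde\eta=\eta$.\hfill$\Box$

\section{Stability}\label{sec:stab}

\subsection{The setting}

We now let the sources surround the body, and take $\cT=B'\setminus\overline B$ with a larger concentric ball $B'$. We fix an arbitrarily large integer $s$ and measure the error in the data by
\[
\delta_T:=\sup\big\{|\cM_T(f)-\tilde\cM_T(f)|:\ f\in C_c^\infty((0,T)\times\cT),\ \|f\|_{C^s}\leq1\big\}.
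\]
This is non-decreasing in $T$.

Let $\Omega_0\Subset\Omega$ be open, let $K\subset\Omega_0$ be a compact set that contains $\supp(c-1)$, and let $M>0$. We denote by $\cA$ the set of all configurations $\tilde\cC$ with $\Omega_0\subset\tilde\Omega$, $\supp(\tilde c-1)\subset K$, and
\[
\|(\log\tilde c,\log\tilde\sigma,\log\tilde\eta)\|_{C^{n+10}(\Omega_0)}+\|\tilde\eta\|_{L^\infty(\tilde\Omega)}+|\tilde R|\leq M .
\]
No further bounds are imposed on $\partial\tilde\Omega$, on the electrodes, on their contact conductances, or on $\tilde\sigma$ outside $\Omega_0$.

\subsection{H\"older estimates}

\begin{thm}\label{thm:stab}
Let $\cC$ satisfy {\rm(a)} or {\rm(b)} of theorem~\ref{thm:all}. There are $T,C,\theta>0$ such that, for all $\tilde\cC\in\cA$,
\[
\|c-\tilde c\|_{C^1(\R^n)}+\|F-\tilde F\|_{C^2(K)}\leq C\delta_T^\theta .
\]
In case {\rm(b)} we also have
\[
\|\nabla\log(\sigma/\tilde\sigma)\|_{L^\infty(K)}+\|\nabla\log(\eta/\tilde\eta)\|_{L^\infty(K)}\leq C\delta_T^\theta .
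\]
\end{thm}

\subsection{Proof of theorem \ref{thm:stab}}

All bounds in this proof are uniform in $\tilde\cC\in\cA$. We call a bounded quantity \emph{small} if it is at most $C\delta_T^\theta$ on $\cA$ for some $T,C,\theta>0$. It suffices to check this when $\delta_T$ is below a fixed threshold. Finite sums and positive powers of small quantities are small.

\emph{Step 1: a priori bounds.} By \eqref{eq:cem}, $\int\tilde\sigma|D\tilde U|^2\dd x\leq\tr\tilde R$. Hence $\tilde F$ is bounded in $L^1(\R^n)$. By interior elliptic estimates, $D\tilde U$ and $\tilde F$ are bounded in $C^{n+9}$ on compact subsets of $\Omega_0$. Local energy estimates and the Sobolev embedding then bound $\tilde W$ in $C^7$ on a fixed neighborhood of each point of $\{0\}\times\Omega_0$.

For later times we average in $t$. The operator $\mathcal L:=-\tilde c^2\Delta$ is non-negative and self-adjoint in $L^2(\tilde c^{-2}\mathrm dx)$. For $m:=\lfloor n/4\rfloor+1$, elliptic regularity bounds $(1+\mathcal L)^{-m}$ from $L^2$ to $H^{2m}\subset L^\infty$. By duality it is bounded from $L^1$ to $L^2$. Therefore
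\[
\tilde W=(1-\partial_t^2)^{m+1}\big[\cos(t\sqrt{\mathcal L})(1+\mathcal L)^{-m-1}\tilde F\big],
\]
where the function in brackets is bounded in $L^\infty(\R;H^2(\R^n))$. The same holds for $W$. For $t_0>0$ and $j\geq2m+4$ put
\[
\mathcal K(t_0,j):=\{\rho\in C_c^\infty(-t_0,t_0):\ \|\rho\|_{C^j}\leq1\},\qquad w_\rho:=\int\rho(t)w(t,\cdot)\dd t .
\]
Then $w_\rho$ and $\int\rho\,\partial_t^2\tilde W\dd t$ are bounded in $H^2(\R^n)$, uniformly in $\rho\in\mathcal K(t_0,j)$.

\emph{Step 2: good points.} We call a point \emph{good} if it has a neighborhood $N$ such that
\begin{enumerate}[(i)]
\item $\|q\|_{L^\infty(N)}$ is small, and
\item for each $t_0$ there is $j$ such that $\sup_{\rho\in\mathcal K(t_0,j)}\|w_\rho\|_{L^2(N)}$ is small.
\end{enumerate}
The good points form an open set. We may take $N$ to be a ball, and by interpolation (ii) then also holds in $H^1(N)$.

We will use the following consequence of (ii). Suppose that $w$ is bounded in $C^7$ on $(-2r,2r)\times N$. A mollifier of width $h$ gives $\|w(t)\|_{L^2(N)}\leq Ch+Ch^{-j-1}\delta_T^\theta$ for $|t|\leq r$. Optimizing in $h$ and interpolating, we see that
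\begin{equation}\label{eq:c4}
\|w\|_{C^4((-r,r)\times N)}\ \text{ is small.}
\end{equation}

Every point of $\cT$ is good. Indeed, on a ball $N\Subset\cT$ we have $q=0$, and $w$ is even in $t$ and vanishes for small $|t|$. So it suffices to consider $\rho$ with support in $(0,t_0)$. For $T>t_0$ and $j>s$, \eqref{eq:recip} gives $|\int w_\rho v\dd x|\leq C\delta_T\|v\|_{C^s}$ for $v\in C_c^\infty(N)$. Interpolation with the $H^2$ bound yields (ii) on a smaller ball.

\emph{Step 3: all points of $\overline B$ are good.} Otherwise, let $x_0$ maximize $\psi$ on the compact set of points of $\overline B$ that are not good. Extend $\psi$ smoothly across $\partial B$. All points near $x_0$ with $\psi>\psi(x_0)$ are good. If $\mathrm d\psi(x_0)=0$, then these are all nearby points other than $x_0$, and we add a small linear function to $\psi$. We may thus assume that $\mathrm d\psi(x_0)\neq0$. For small $r$, the compact set $D_r$ is then non-empty and consists of good points.

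We first prove (i) near $x_0$. This is trivial if $x_0\notin K$. If $x_0\in K$, then the number $\mu$ in lemma~\ref{lem:local} is small for each sufficiently small $r$, by step 1 and \eqref{eq:c4}. Comparing with a point of $D_r$ and using the $C^3$ bound, we get
\[
\|F-\tilde F\|_{C^2(B_r)}\leq C(\mu+r)
\]
with $C$ independent of $r$. This is at most $\gamma$ if we first fix $r$ sufficiently small and then take $\delta_T$ below a threshold. Lemma~\ref{lem:local} gives (i).

To prove (ii), decrease $r$ so that $\|q\|_{L^\infty(B_r)}$ is small. Given $t_0$, take $j$ large, let $\rho\in\mathcal K(t_0,j)$, and put $v(t,\cdot):=w_{\rho(\cdot-t)}$. This function is smooth and bounded in $H^1(Q_r)$. By \eqref{eq:w} and step 1, $\|Pv\|_{L^2(Q_r)}$ is small. Since $D_r$ consists of good points, $v$ is small in $H^1$ near $[-r,r]\times D_r$. We apply \eqref{eq:carl} to $\chi v$ and use \eqref{eq:geom}. For all large $\tau$ this gives
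\[
\|v\|_{H^1(Q_{r'})}\leq C\big(e^{-\tau d/2}+e^{C\tau}\delta_T^\theta\big),
\]
uniformly in $\rho$. Optimizing in $\tau$ and taking the trace at $t=0$ proves (ii) with $N=B_{r'}$. So $x_0$ is good, a contradiction.

By compactness, $\|q\|_{L^\infty}$ is small, and by interpolation so is $\|c-\tilde c\|_{C^1}$. By \eqref{eq:c4}, $F-\tilde F$ is small in $C^2$ on each compact subset of $\Omega_0$. This is the first estimate.

\emph{Step 4: the electrical coefficients.} Assume (b), and let $K_1\subset\Omega_0$ be a compact neighborhood of $K$. Put $b=\nabla\log\sigma$, $\tilde b=\nabla\log\tilde\sigma$ and
\[
e:=|b-\tilde b|+|\nabla\log\beta-\nabla\log\tilde\beta| .
\]
For $x\in K_1$, consider the tuple formed by $b(x)$, $\tilde b(x)$, the derivatives of $U,\tilde U$ of orders one to three, and the derivatives of $\beta,\tilde\beta$ of order at most two. It lies in a fixed compact semialgebraic set, which is defined by upper bounds on all entries, positive lower bounds on $\beta$ and $\tilde\beta$, and the two equations in lemma~\ref{lem:jet}. On this set,
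\[
f_1:=\sum_{|\alpha|\leq2}|\partial^\alpha(F-\tilde F)|\qquad\text{and}\qquad f_2:=|\Theta|\,e
\]
are continuous semialgebraic functions. Lemma~\ref{lem:jet}, applied to Taylor polynomials, shows that $f_1=0$ implies $f_2=0$. By the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}, $f_2\leq Cf_1^\theta$ for some $C,\theta>0$. Hence $\sup_{K_1}|\Theta|\,e$ is small.

By (N2), compactness and Taylor's formula, there is an integer $a$ such that
\[
\max_{|y-x|\leq r}|\Theta(y)|\geq r^a/C\qquad\text{for all }x\in K\text{ and all small }r .
\]
Since $e$ is uniformly Lipschitz on these balls, $e(x)\leq Cr+Cr^{-a}\delta_T^\theta$. Optimizing in $r$ shows that $\sup_Ke$ is small. The second estimate follows, because $\eta=\beta/(c^2\sigma)$.\hfill$\Box$

\section{Conclusion and discussion}\label{sec:concl}

We have shown that ultrasound modulated EIT with $n+2$ electrodes determines the quantities that are usually treated as sources of modeling error. The sound speed, the coupling coefficient, the shape of the body and the electrodes are identified together with the conductivity, and no focusing is needed. Both halves of the proof use the current whose potential has a critical point at a given position. The Hessian of this potential separates a change of the sound speed from a change of the power densities, and it allows the electric fields to be recovered from their Gram matrix.

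Several questions remain open. We do not know whether fewer than $n+2$ electrodes suffice, whether the genericity assumption can be dropped for $n\geq3$, or whether uniqueness persists without condition (C). In the plane, our recovery of $\sigma$ from $F$ uses the boundary conditions, and for this step we have proved uniqueness but no stability estimate. The H\"older exponents in theorem~\ref{thm:stab} are not explicit, and we have not studied numerical reconstruction. A sound speed that jumps at the boundary of the body would require a new argument, because lemma~\ref{lem:local} needs the waves to be smooth near the point where the speeds first differ.

\end{document}
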